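\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conjnono}{Conjecture}
{\theoremstyle{definition}\newtheorem{defin}[thm]{Definition}}
{\theoremstyle{remark}\newtheorem{example}[thm]{Example}}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Zbb}{\mathbb Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Chern classes of graph hypersurfaces are not positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Aluffi and Marcolli that the
Chern--Schwartz--MacPherson class of every graph hypersurface has nonnegative
coefficients. The conjecture holds in codimension at most $3$. In codimension
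$4$ we obtain a closed formula for all simple $3$-connected graphs; it is
negative for the complete graph $K_{10}$, and for almost all graphs. In any
fixed codimension, the classes of sufficiently connected graphs of large girth
are governed by a random walk on strict partitions. It follows that the
conjecture fails for primitive divergent graphs of $\phi^4$ theory. We also
construct planar counterexamples.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we compute the terms of low codimension in the
Chern--Schwartz--MacPherson (CSM) classes of graph hypersurfaces. For a
sufficiently connected graph, these terms depend only on the numbers of edges
and vertices. The resulting formulas take negative values, and this settles a
positivity conjecture from 2009.

\subsection{Graph hypersurfaces and the positivity conjecture}

Let $\Gamma$ be a connected graph with edge set $E$. Throughout, $n=|E|$, the
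number of vertices is $r+1$, and $\ell=n-r$ is the first Betti number. The graph
polynomial
\[
\Psi_\Gamma(t)=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}t_e
\]
has degree $\ell$. For $\ell\ge1$ it defines a complex hypersurface
$X_\Gamma\subset\Pbb^{n-1}$, on whose complement the Feynman integrand of
$\Gamma$ is defined \cite{BEK}. We write the push-forward of its CSM class
\cite{Mac} as
\[
c(X_\Gamma)=\sum_{k=1}^{n-1}c_k(\Gamma)\,H^k,
\]
where $H$ is the hyperplane class. Thus $c_1(\Gamma)=\ell$, and
$c_{n-1}(\Gamma)$ is the Euler characteristic of $X_\Gamma$.

\begin{conjnono}[Aluffi--Marcolli \cite{AM09}]
All coefficients $c_k(\Gamma)$ are nonnegative, for every graph $\Gamma$.
\end{conjnono}

\subsection{Chern classes and Euler characteristics}

Aluffi and Marcolli proved positivity for banana graphs and checked it on small
examples. Further computations are due to Stryker \cite{Str}, and structural
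results are in \cite{AM11a,Alu12}. An analogous positivity statement for
Schubert cells is a theorem \cite{AMSS}. We are not aware of a previously stated
counterexample to the conjecture for graphs.

The closest earlier work is that of Denham, Pol, Schulze and Walther
\cite{DPSW}. They disproved a different conjecture of Aluffi by showing that
$\chi(\Pbb^{n-1}\smallsetminus X_\Gamma)$ can be any integer. This number equals
$n-c_{n-1}(\Gamma)$, so it bears on the last coefficient. Our planar examples
also concern that coefficient and use the same kind of argument, for which we
claim no novelty. Our main results concern fixed codimension, and have a
different source.

The polynomial $\Psi_\Gamma$ is the determinant of a symmetric matrix of linear
forms. The relation between the corank of this matrix and the singularities of
$X_\Gamma$ is studied in \cite{Pat,DSW}. Characteristic classes of
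\emph{generic} symmetric degeneracy loci are known; see \cite{PR}, and
\cite{Su,AMSS} for the formula used here. Graph matrices are far from generic,
and our main task is to show that they behave generically outside a set of large
codimension.

\subsection{Summary of the paper}

In \S\ref{s:classes} we recall the necessary facts on CSM classes, and reduce
the computation of $c_k(\Gamma)$ to a transversality statement. In
\S\ref{s:low} we find the first codimension in which the conjecture fails.

\begin{thm}\label{thm:low}
For every graph, $c_k(\Gamma)\ge0$ for $k\le3$. If $\Gamma$ is simple and
$3$-connected, then
\[
c_4(\Gamma)=\ell\binom r3+r\,\frac{\ell(\ell-1)(2\ell-1)}6
-\frac{\ell^2(\ell^2-1)}{12}.
\]
In particular $c_4(K_{10})=-2646$, and $c_4(\Gamma)<0$ for every simple
$3$-connected graph of average valence at least $11$.
\end{thm}

In \S\ref{s:sparse} we turn to sparse graphs. A \emph{separation} of $\Gamma$ is
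a pair $(A,B)$ of edge-disjoint subgraphs with union $\Gamma$; its \emph{order}
is the number of vertices they share. We call $\Gamma$ \emph{cyclically
$m$-connected} if, in every separation of order less than $m$, one side is a
forest.

\begin{thm}\label{thm:sparse}
For every even $k\ge98$ there is an integer $g$ with the following property. If
$\Gamma$ is connected and cyclically $(2k+1)$-connected, with all valences at
least $3$ and girth at least $g$, then $c_k(\Gamma)<0$. Infinitely many
primitive divergent $\phi^4$ graphs satisfy these hypotheses.
\end{thm}

In \S\ref{s:planar} we substitute networks for edges to obtain planar examples.

\begin{thm}\label{thm:planar}
For every $m\ge1$ there is a $2$-connected planar graph $\Gamma_m$ with $10m+3$
edges and $\chi(X_{\Gamma_m})=10m+3-3^m$. For every $j\ge0$ there is a planar
graph $\Gamma$ such that the coefficient of $[\Pbb^j]$ in $c(X_\Gamma)$ is
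negative.
\end{thm}

The two transversality statements used in \S\ref{s:low} and \S\ref{s:sparse} are
proved in \S\ref{s:proofs}.

\section{Chern classes of graph hypersurfaces}\label{s:classes}

\subsection{CSM classes}

For a constructible set $Y\subset\Pbb^{n-1}$, let $c(Y)\in\Zbb[H]/(H^n)$ be its
CSM class. It is additive on disjoint unions, and equals $c(TY)\cap[Y]$ if $Y$
is smooth and closed. The \emph{Segre--MacPherson class} of $Y$ is
$s(Y)=c(Y)/(1+H)^n$. If $L\cong\Pbb^k$ is a general linear subspace, then
\begin{equation}\label{eq:section}
s(Y\cap L)\equiv s(Y)\pmod{H^{k+1}},
\end{equation}
where the left side is computed in $L$; see \cite{Alu13}.

Let $u_\Gamma(H)=\sum_k u_kH^k$ be the polynomial of degree less than $n$ that
represents $c(\Pbb^{n-1}\smallsetminus X_\Gamma)$. Thus
\[
c_k(\Gamma)=\binom nk-u_k\qquad(k<n).
\]
For a tree, put $u_\Gamma=(1+H)^n$. By \cite{AM11a}, if $\Gamma$ consists of two
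graphs $\Gamma'$, $\Gamma''$ joined at one vertex, then
\begin{equation}\label{eq:mult}
u_\Gamma=u_{\Gamma'}\,u_{\Gamma''}.
\end{equation}
(In the notation of that paper, $u_\Gamma(H)=H^nC_\Gamma(1/H)$.)

\subsection{The graph polynomial as a determinant}

Orient the edges. Let $Z\subset\Cbb^E$ be the cycle space, of dimension $\ell$,
and let $Z^\perp$ be the cut space. For $t\in\Cbb^E$ consider the symmetric form
\[
Q_t(x,y)=\sum_e t_ex_ey_e\qquad(x,y\in Z).
\]
In an integral basis of $Z$ we have $\det Q_t=\Psi_\Gamma(t)$ \cite{BEK}. Write
$x\star y$ for the coordinatewise product in $\Cbb^E$. The kernel of $Q_t$ is
\[
K_t=\{x\in Z:\ t\star x\in Z^\perp\}.
\]

\begin{defin}
A subspace $V\subset\Cbb^E$ is \emph{free} if the map $\Sym^2V\to\Cbb^E$ induced
by $\star$ is injective. We let $\Sigma_\Gamma\subset\Cbb^E$ be the
constructible cone of those $t$ for which $K_t$ is not free.
\qede\end{defin}

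Subspaces of free subspaces are free. The normal space at $Q_t$ to the set of
symmetric forms of the same rank is $\Sym^2K_t^\vee$. The restriction map
$\Cbb^E\to\Sym^2K_t^\vee$ is dual to the map in the definition. Hence
$\Sigma_\Gamma$ is exactly the locus where $t\mapsto Q_t$ fails to be transverse
to the stratification by rank.

\subsection{The universal formula}

Let $\Cbb^*$ act by scaling on the space $\mathcal S$ of symmetric
$\ell\times\ell$ matrices. Let $\sigma_\ell(H)\in\Zbb[[H]]$ be the equivariant
Segre--MacPherson class of the set of invertible matrices. It has the following
universal property \cite{Ohm,PR}: if a section of
$\mathcal S\otimes\mathcal O(1)$ on $\Pbb^k$ is transverse to the rank strata,
then the locus where it is invertible has Segre--MacPherson class
$\sigma_\ell(H)$.

\begin{prop}\label{prop:univ}
If $k<n$ and $\Sigma_\Gamma$ has codimension greater than $k$, then
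\[
u_\Gamma(H)\equiv(1+H)^n\,\sigma_\ell(H)\pmod{H^{k+1}}.
\]
\end{prop}

\begin{proof}
A general $L\cong\Pbb^k$ misses the closure of the projectivization of
$\Sigma_\Gamma$. Off this closure the loci of constant rank are smooth, and $L$
is transverse to them by Bertini's theorem. So the restriction of $Q$ to $L$ is
transverse to the rank strata. Now apply the universal property and
\eqref{eq:section}.
\end{proof}

The series $\sigma_\ell$ has a combinatorial description. Define involutions on
the finite sets of positive integers as follows: $s_0$ inserts or removes the
element $1$, and $s_i$ exchanges $i$ and $i+1$ for $i\ge1$. Consider the word
\begin{equation}\label{eq:word}
s_{i_1}\cdots s_{i_N}=(s_0)(s_1s_0)\cdots(s_{\ell-1}\cdots s_1s_0),
\qquad N=\binom{\ell+1}2 .
\end{equation}

\begin{lemma}\label{lem:subword}
We have $\sigma_\ell(H)=(1+H)^{-N}\sum_JH^{|J|}$. The sum is over those
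$J\subset\{1,\dots,N\}$ for which the corresponding subword of \eqref{eq:word}
fixes the empty set.
\end{lemma}

\begin{proof}
We use the restriction formula of Su \cite{Su}, as translated to CSM classes in
\cite{AMSS}. Let $w=s_{i_1}\cdots s_{i_N}$ be a reduced word for the minimal
representative of a torus-fixed point of a flag variety $G/P$. Put
$\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$, where the $\alpha_i$ are the
simple roots. The formula states that the equivariant Segre--MacPherson class of
the open opposite Schubert cell restricts at $w$ to
\[
\frac{\sum_J\prod_{a\in J}\beta_a}{\prod_{a=1}^N(1+\beta_a)},
\]
where $J$ runs over the subwords whose product lies in the Weyl group $W_P$.

Take $G/P$ to be the Lagrangian Grassmannian of $\Cbb^{2\ell}$. Its fixed points
correspond to the subsets of $\{1,\dots,\ell\}$, on which $s_0,\dots,s_{\ell-1}$
act as above, and $W_P$ is the stabilizer of $\emptyset$. The word
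\eqref{eq:word} is a reduced word for the longest minimal representative $w$.
The affine chart centered at $w$ is $\mathcal S$, with weights $\beta_a$. The
open opposite cell consists of the Lagrangians transverse to $w$, so it meets
this chart in the invertible matrices. Restricting to the scaling action sets
every $\beta_a$ equal to $H$.
\end{proof}

\begin{example}\label{ex:small}
One finds $\sigma_1=1/(1+H)$ and $\sigma_2=(1+H+H^2)/(1+H)^3$, while
\[
\sigma_3=\frac{1+3H+6H^2+6H^3+3H^4}{(1+H)^6}.
\]
For $\Gamma=K_4$ the map $t\mapsto Q_t$ is an isomorphism onto $\mathcal S$.
Hence $c(X_{K_4})=3H+9H^2+14H^3+12H^4+6H^5$.
\qede\end{example}

\section{Explicit computations}\label{s:low}

\subsection{Codimension at most four}

The following statement is proved in \S\ref{s:proofs}.

\begin{prop}\label{prop:trans1}
If $\Gamma$ is $2$-connected and has no looping edges, then $\Sigma_\Gamma$ has
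codimension at least $4$. If $\Gamma$ is simple and $3$-connected, then
$\Sigma_\Gamma$ has codimension at least $5$.
\end{prop}

\begin{lemma}\label{lem:four}
Let $\delta=\binom{\ell+1}3$. Then
\[
\sigma_\ell(H)\equiv\frac1{1+\ell H}+\delta H^3\Big(1-\frac52\ell H\Big)
\pmod{H^5}.
\]
\end{lemma}

\begin{proof}
For $\ell\le2$ this follows from Example~\ref{ex:small}. For $\ell\ge3$, let $X$
be the determinantal hypersurface in a general
$\Pbb^4\subset\Pbb(\mathcal S)$. Its singular locus is the smooth curve $C$ of
matrices of corank $2$, which has degree $\delta$ \cite{HT}. Along $C$, the
hypersurface has local equation $xy=z^2$.

Let $K$ be the kernel bundle on $C$. The form identifies $\mathcal O^\ell/K$
with $(\mathcal O^\ell/K)^\vee(1)$, so $2c_1(K^\vee)=(\ell-2)H$. The normal
bundle of $C$ is $\mathcal N=\Sym^2K^\vee\otimes\mathcal O(1)$, and therefore
$c_1(\mathcal N)=3c_1(K^\vee)+3H=\frac32\ell H$ numerically.

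We apply the formula of Parusi\'nski and Pragacz \cite{PP}. For a hypersurface
of degree $\ell$ whose singular locus is a single smooth Whitney stratum $C$
with Milnor fiber $F$, it reads
\[
s(X)=\frac{\ell H}{1+\ell H}
-(\chi(F)-1)\,\frac{[C]}{(1+\ell H)\,c(\mathcal N)}.
\]
Here $\chi(F)=2$ and $[C]=\delta H^3$. Since $\sigma_\ell\equiv1-s(X)$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We have $(1+H)^\ell/(1+\ell H)\equiv1+\binom\ell2H^2-2\delta H^3$ modulo $H^4$.
By Lemma~\ref{lem:four}, the series $(1+H)^n(1-\sigma_\ell)$ is congruent modulo
$H^5$ to
\[
\ell H(1+H)^r\Big(1+\binom\ell2H^2-2\delta H^3\Big)
-\delta H^3\Big(1+\big(r-\tfrac32\ell\big)H\Big).
\]
Put $\gamma=\ell\binom\ell2-\delta=\ell(\ell-1)(2\ell-1)/6$. In the range where
Proposition~\ref{prop:univ} applies, we obtain
\begin{equation}\label{eq:coeffs}
c_1=\ell,\quad c_2=\ell r,\quad c_3=\ell\binom r2+\gamma,\quad
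c_4=\ell\binom r3+r\gamma-\frac{\ell\delta}2 .
\end{equation}
By Proposition~\ref{prop:trans1}, this proves the formula for $c_4$. We may
rewrite it as
\[
\frac{12\,c_4}\ell=2r(r-1)(r-2)-(\ell-1)\big(\ell(\ell+1)-2r(2\ell-1)\big).
\]
If the average valence is at least $11$, then $\ell>9r/2$. In this case
$\ell-1>3r$ and $\ell(\ell+1)-2r(2\ell-1)>\ell(\ell-4r)>2r^2$, so $c_4<0$.

For the first assertion, we show that every connected graph satisfies
\begin{equation}\label{eq:ineq}
0\le u_1\le n,\qquad 0\le u_2\le\binom n2,\qquad u_3\le\binom n3 .
\end{equation}
By \eqref{eq:mult} and Vandermonde's identity, these inequalities are preserved
when two graphs are joined at a vertex. So it suffices to check them for blocks.
The blocks with $n\le3$ are a looping edge, a single edge, a double edge, a
triple edge and a triangle. Their polynomials are $1$, $1+H$, $1+H$, $1+H+H^2$
and $(1+H)^2$, which satisfy \eqref{eq:ineq}. For a block with $n\ge4$, the first
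three formulas in \eqref{eq:coeffs} hold by Proposition~\ref{prop:trans1}. They
give $u_1=r$, $u_2=\binom\ell2+\binom r2$ and $c_3\ge0$.
\end{proof}

\subsection{Complete graphs and random graphs}

\begin{example}
For the complete graph $K_v$ we have $r=v-1$ and $\ell=\binom{v-1}2$:
\[
\begin{array}{c|cccccccc}
v&4&5&6&7&8&9&10&11\\\hline
c_4(K_v)&12&139&700&2190&4655&5852&-2646&-42450
\end{array}
\]
For $K_{10}$, the three terms of the formula are $3024+134190-139860$.
\qede\end{example}

A uniformly random simple graph on $v$ vertices is $3$-connected, with average
valence greater than $v/3$, with probability tending to $1$. Therefore:

\begin{corol}
The proportion of simple graphs on $v$ labeled vertices that violate the
conjecture tends to $1$ as $v\to\infty$.
\end{corol}

\section{Sparse graphs}\label{s:sparse}

\subsection{Arbitrary codimension}

For large $3$-connected simple graphs of valence $3$ or $4$, the coefficient
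$c_4$ is positive. To go further we need the following statement, also proved in
\S\ref{s:proofs}.

\begin{prop}\label{prop:trans2}
Let $k\ge1$. If $\Gamma$ is connected, cyclically $(2k+1)$-connected, and has a
$K_{8k}$ minor, then $\Sigma_\Gamma$ has codimension greater than $k$.
\end{prop}

\subsection{A random walk on strict partitions}

Consider the real vector space that has the finite sets of positive integers as
an orthonormal basis. On it define
\[
\Delta=\sum_{i\ge0}(1-s_i).
\]
Only finitely many terms act nontrivially on any given vector, and $\Delta$ is
symmetric. We view a finite set $A$ as a strict partition, whose weight is the
sum of its elements. Each $s_i$ either fixes $A$ or adds or removes one box of
its shifted diagram. Thus $\Delta$ is the Laplacian of the shifted Young graph.
Put
\[
m_k(\alpha)=\big\langle(1-\alpha\Delta)^k\,\emptyset,\ \emptyset\big\rangle .
\]

\begin{prop}\label{prop:asymp}
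Fix $k$. If $n>k$ and $\Sigma_\Gamma$ has codimension greater than $k$, then
\[
c_k(\Gamma)=\frac{n^k}{k!}\big(1-m_k(\ell/n)\big)+O(n^{k-1}),
\]
with an implied constant depending only on $k$.
\end{prop}

\begin{proof}
With $p=H/(1+H)$, Lemma~\ref{lem:subword} says that
\[
\sigma_\ell=\Big\langle\prod_{a=1}^N\big(1-p(1-s_{i_a})\big)\,\emptyset,\
\emptyset\Big\rangle .
\]
The coefficient of $(-p)^j$ is the sum of
$\langle(1-s_{h_1})\cdots(1-s_{h_j})\emptyset,\emptyset\rangle$ over all subwords
$s_{h_1}\cdots s_{h_j}$ of \eqref{eq:word}. Each factor is applied to a
combination of sets of weight less than $j$, and such sets are fixed by $s_h$
for $h\ge j$. So only words in $s_0,\dots,s_{j-1}$ contribute.

The word \eqref{eq:word} consists of $\ell$ bracketed factors. Each of them
contains a given letter at most once, and all but at most $j$ of them contain
all of $s_0,\dots,s_{j-1}$. Hence each word of length $j$ in these letters occurs
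$\ell^j/j!+O(\ell^{j-1})$ times as a subword. Consequently the coefficient of
$p^j$ in $\sigma_\ell$ is
\[
\frac{(-\ell)^j}{j!}\,\langle\Delta^j\emptyset,\emptyset\rangle+O(\ell^{j-1}).
\]
Since $p=H+O(H^2)$, the coefficient of $H^j$ has the same form. Multiply by
$(1+H)^n$ and use $\ell\le n$. Proposition~\ref{prop:univ} then gives
$u_k=n^km_k(\ell/n)/k!+O(n^{k-1})$.
\end{proof}

\begin{example}
The numbers $\langle\Delta^j\emptyset,\emptyset\rangle$ begin with
$1,1,2,5,14,43$. So
$1-m_4(\alpha)=4\alpha-12\alpha^2+20\alpha^3-14\alpha^4$, in agreement with the
leading terms of the formula in Theorem~\ref{thm:low}.
\qede\end{example}

\begin{lemma}\label{lem:growth}
For $j\ge1$ and $\alpha>0$ we have $m_{2j}(\alpha)\ge2\,j!\,(\alpha^2/2)^j$.
\end{lemma}

\begin{proof}
Since $\Delta$ is symmetric, $m_{2j}(\alpha)=\|(1-\alpha\Delta)^j\emptyset\|^2$.
If $A$ has weight $j$, its coefficient in $(1-\alpha\Delta)^j\emptyset$ is
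$\alpha^jg_A$. Here $g_A$ is the number of ways to build $A$ one box at a time,
that is, the number of standard shifted tableaux of shape $A$. Schur's identity
(see \cite{Sag}) states that $\sum_A2^{j-|A|}g_A^2=j!$, where the sum is over the
sets of weight $j$ and $|A|\ge1$ is the number of parts. Therefore
$\sum_Ag_A^2\ge j!/2^{j-1}$.
\end{proof}

\subsection{Graphs of $\phi^4$ theory}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By a theorem of Thomassen \cite{Tho}, every graph with all valences at least $3$
and sufficiently large girth has a $K_{8k}$ minor. So for large $g$,
Propositions~\ref{prop:trans2} and~\ref{prop:asymp} apply. The bound on the
valences gives $\ell/n>1/3$. Write $k=2j$, so that $j\ge49>18e$. By
Lemma~\ref{lem:growth},
\[
m_k(\ell/n)\ge\frac{2\,j!}{18^j}\ge2\Big(\frac j{18e}\Big)^j>2 .
\]
Hence $c_k(\Gamma)\le-n^k/k!+O(n^{k-1})$. Since $n\ge g$, this is negative for
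large $g$.

For the last assertion, take a sequence of connected $4$-regular graphs
$\widehat\Gamma$ with girth tending to infinity and edge expansion at least some
fixed $\epsilon>0$. The Ramanujan graphs of \cite{Mor} are one example. Suppose
that a separation of $\widehat\Gamma$ of order $s$ has a cycle on each side. Then
each side has at least $\operatorname{girth}(\widehat\Gamma)-s$ unshared
vertices, and at most $4s$ edges leave these vertices. Thus
$4s\ge\epsilon(\operatorname{girth}(\widehat\Gamma)-s)$, and the cyclic
connectivity tends to infinity along the sequence.

Next consider a set of $q\ge2$ vertices containing at most half of all vertices.
If it induces a forest, at least $2q+2$ edges leave it. Otherwise at least
$\epsilon\operatorname{girth}(\widehat\Gamma)$ edges leave it. So
$\widehat\Gamma$ is eventually internally $6$-edge-connected. This is the
condition for the graph $\Gamma$, obtained by deleting one vertex, to be a
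primitive divergent $\phi^4$ graph \cite{Sch}. All valences of $\Gamma$ are $3$
or $4$. Deleting a vertex does not lower the girth, and lowers the cyclic
connectivity by at most one. Hence all but finitely many of these graphs satisfy
the hypotheses.
\end{proof}

\section{Planar graphs}\label{s:planar}

\subsection{Substituting networks for edges}

The next lemma extends, at the level of Euler characteristics, the
multiple-edge formulas of \cite{AM11b}. As in \cite{DPSW}, we discard strata that
carry a $\Cbb^*$-action without fixed points.

A \emph{network} $N$ is a connected graph with two distinct terminal vertices.
Let $A_N=\Psi_N$, and let $B_N$ be the graph polynomial after the terminals are
identified. Define
\[
\theta(N)=\chi\big(\{A_NB_N\ne0\}/\Cbb^*\big),\qquad
\chi_\Gamma=\chi(\Pbb^{n-1}\smallsetminus X_\Gamma).
\]
Let $\theta^\circ(N)$ and $\chi^\circ_\Gamma$ be the Euler characteristics of the
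parts of these varieties where no coordinate vanishes.

\begin{lemma}\label{lem:subst}
Let $\Gamma_0$ be a connected graph with at least two edges. Form $\Gamma$ by
replacing each edge $e$ by a network $N_e$ that contains a cycle. Then
$\chi_\Gamma=\chi^\circ_{\Gamma_0}\prod_e\theta(N_e)$. If $\Gamma_0$ is a network,
then also $\theta(\Gamma)=\theta^\circ(\Gamma_0)\prod_e\theta(N_e)$.
\end{lemma}

\begin{proof}
Write $A_e,B_e$ for the polynomials of $N_e$; both have positive degree. Sorting
spanning trees by the networks whose terminals they connect gives
\[
\Psi_\Gamma=\sum_T\prod_{e\in T}A_e\prod_{e\notin T}B_e,
\]
with $T$ running over the spanning trees of $\Gamma_0$. Stratify
$\Pbb^{n-1}\smallsetminus X_\Gamma$ by the set of those $e$ for which
$A_eB_e=0$.

A stratum on which $A_eB_e=0$ is preserved by scaling the variables of $N_e$
alone. At a fixed point of this action all variables of some network vanish,
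which forces $\Psi_\Gamma=0$. So there are no fixed points, and the stratum has
Euler characteristic $0$.

On the remaining stratum put $\rho_e=B_e/A_e$. Then
$\Psi_\Gamma=\Psi_{\Gamma_0}(\rho)\prod_eA_e$. Since $\rho_e$ is homogeneous of
degree $1$, the variety $\{A_eB_e\ne0\}$ is the product of its projectivization
with $\Cbb^*$, the second projection being $\rho_e$. This gives the first
formula. The same argument, applied to $A_\Gamma$ and $B_\Gamma$ together, gives
the second.
\end{proof}

\subsection{Necklaces of Wheatstone bridges}

For a double edge, $\theta$ is the Euler characteristic of $\Pbb^1$ minus three
points, so $\theta=-1$. For a triple edge, inverting the coordinates gives
$\Pbb^2$ minus four general lines, so $\theta=1$. Let $W$ be the Wheatstone
bridge, that is, $K_4$ with the edge between the terminals removed.

\begin{lemma}\label{lem:bridge}
We have $\theta^\circ(W)=3$.
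\end{lemma}

\begin{proof}
Use the inverses $a,b,c,d,w$ of the edge variables, with $w$ for the middle edge.
Up to monomials, $A_W$ and $B_W$ become
\begin{align*}
P&=ac(b+d)+bd(a+c)+w(a+b)(c+d),\\
R&=(a+c)(b+d)+w(a+b+c+d).
\end{align*}
We work in the torus of $\Pbb^4$, which has Euler characteristic $0$.

On $\{R=0\}$, the sums $a+c$ and $b+d$ either both vanish or are both nonzero. In
the first case $w$ is arbitrary, and the contribution is $0$. In the second, a
point is determined by the ratios $a/c$, $b/d$ and $(a+c)/(b+d)$, each ranging
over $\Cbb\smallsetminus\{0,-1\}$. So $\chi(R=0)=-1$. Inverting all coordinates
and exchanging $b$ with $c$ takes $\{P=0\}$ to $\{R=0\}$. Hence $\chi(P=0)=-1$
as well.

The identity $(a+b)(c+d)R-(a+b+c+d)P=(ad-bc)^2$ shows that a common zero has
$(a,b,c,d)=(1,y,x,xy)$. There $R=(1+x)F$ and $P=x(1+y)F$, with
$F=(1+x)y+w(1+y)$. Since $F$ vanishes when $x=y=-1$, the common zero locus is
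$\{F=0\}$. It consists of the part $x,y\ne-1$, which has Euler characteristic
$1$, and the part $x=y=-1$, which has Euler characteristic $0$. Therefore
$\theta^\circ(W)=0+1+1+1=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Double every edge of $W$. By Lemmas~\ref{lem:subst} and~\ref{lem:bridge}, the
resulting network has $\theta=-3$. In a cycle of length $m+1$, replace $m$ edges
by this network and the last edge by a triple edge. This gives a $2$-connected
planar graph $\Gamma_m$ with $10m+3$ edges. For the cycle, $\chi^\circ$ is the
Euler characteristic of the complement of $m+2$ general hyperplanes in $\Pbb^m$,
which is $(-1)^m$. Hence $\chi_{\Gamma_m}=3^m$, proving the first assertion.

Now attach $j$ looping edges to $\Gamma_m$. By \eqref{eq:mult} the polynomial $u$
does not change. The coefficient of $[\Pbb^j]=H^{10m+2}$ in the class of the new
hypersurface is therefore $\binom{10m+3+j}{j+1}-3^m$. This is negative for large
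$m$.
\end{proof}

\section{Proofs}\label{s:proofs}

It remains to prove Propositions~\ref{prop:trans1} and~\ref{prop:trans2}.

\subsection{Transversality in low codimension}

\begin{proof}[Proof of Proposition~\ref{prop:trans1}]
Put $\kappa(t)=\dim K_t$, and let $d(t)$ be the rank of the map
$\Sym^2K_t\to\Cbb^E$. Consider a locus on which $\kappa$ and $d$ are constant. A
tangent vector $\dot t$ at a smooth point $t$ of this locus satisfies
$Q_{\dot t}|_{K_t}=0$, because the rank of $Q$ is constant there. These are $d$
independent linear conditions on $\dot t$. So the locus has codimension at least
$d$, and we may disregard the points with $d(t)\ge5$.

Let $t\in\Sigma_\Gamma$ with $d(t)\le4$. We claim that $K_t$ contains nonzero
vectors $x,y$ with $x\star y=0$. If not, $\star$ is a bilinear map on
$K_t\times K_t$ without zero divisors. Then $d(t)$ divisors of bidegree $(1,1)$
on $\Pbb(K_t)\times\Pbb(K_t)$ have no common point, so $d(t)\ge2\kappa(t)-1$
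(Hopf's lemma). This forces $\kappa(t)\in\{1,2\}$, and then
$d(t)\ge\binom{\kappa(t)+1}2$. So $K_t$ is free, a contradiction. Thus $K_t$
contains nonzero vectors with disjoint supports.

For nonempty $S\subset E$, let $Y_S$ be the set of $t$ such that $K_t$ contains a
vector with support exactly $S$. Let $\rk$ be the rank function of the cycle
matroid, and put
\[
\lambda(S)=\rk S+\rk(E\smallsetminus S)-\rk E .
\]
A point $t$ lies in $Y_S$ exactly when $t_e=z_e/x_e$ for all $e\in S$, for some
$x\in Z$ with support $S$ and some $z\in Z^\perp$ supported in $S$. The vectors
of $Z$ supported in $S$ form a space of dimension $|S|-\rk S$. Those of $Z^\perp$
form a space of dimension $\rk E-\rk(E\smallsetminus S)$. Scaling $x$ and $z$
together does not change the quotients. Hence $Y_S$ has codimension at least
$\lambda(S)+1$.

Membership in $Y_S$ involves only the coordinates indexed by $S$. So for disjoint
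$S$ and $S'$,
\[
\operatorname{codim}(Y_S\cap Y_{S'})\ge\lambda(S)+\lambda(S')+2 .
\]
If $\Gamma$ is $2$-connected without looping edges, then $\lambda\ge1$ on all
nonempty proper subsets of $E$, and this codimension is at least $4$. If $\Gamma$
is simple and $3$-connected, then $\lambda(S)\ge2$ whenever $S$ and its
complement both have at least two elements \cite[Chapter 8]{Oxl}. The two
supports contain cycles, so this applies to both, and the codimension is at
least $6$. Together with the first paragraph, this proves the proposition.
\end{proof}

\subsection{Transversality in arbitrary codimension}

For $D\subset E$ define
\[
V_D(t)=\{x\in Z:\ Q_t(x,y)=0\text{ for all $y\in Z$ vanishing on $D$}\}.
\]
This space contains $K_t$, increases with $D$, and depends only on the
coordinates $t_e$ with $e\notin D$. The spaces $V_D(t)$ form a vector bundle over
the Zariski open set where $Q_t$ is nondegenerate on the cycles vanishing on $D$.
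This open set contains all positive real $t$. So if $V_D(t)$ is free for one
positive $t$, it is free for general $t$.

\begin{lemma}\label{lem:generic}
Suppose that $V_D(t)$ is free for general $t$, for every $D$ with $|D|\le k$.
Then $\Sigma_\Gamma$ has codimension greater than $k$.
\end{lemma}

\begin{proof}
Otherwise $\Sigma_\Gamma$ contains an irreducible locally closed set of
codimension $c\le k$. This set projects dominantly to $\Cbb^{E\smallsetminus D}$
for some $D$ with $|D|=c$. At its general point $t$ the space $V_D(t)$ is then
free, and so is its subspace $K_t$. This is a contradiction.
\end{proof}

A \emph{model} of $K_m$ in a graph is a family of $m$ disjoint vertex sets, called
branch sets, which induce connected subgraphs and are pairwise joined by an edge.
It is \emph{rooted} at a set $S$ of $m$ vertices if each branch set contains one
vertex of $S$.

\begin{lemma}\label{lem:rooted}
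Let $(A,B)$ be a separation of the connected graph $\Gamma$, with nonempty set
$S$ of shared vertices. Suppose that $A$ is a forest, and that $B$ contains a
model of a complete graph rooted at $S$. Then $V_{E(A)}(t)$ is free for general
$t$.
\end{lemma}

\begin{proof}
Every component of $B$ meets $S$, so the rooted model shows that $B$ is connected.
We may therefore enlarge the branch sets until they partition the vertices of
$B$.

Take $t$ positive, and regard $t_e$ as a resistance. If $x\in V_{E(A)}(t)$, then
$t\star x$ is orthogonal to the cycles of $B$. So on $B$ it is the gradient
$d\varphi$ of a function $\varphi$ on the vertices. Since $x$ is a cycle,
$\varphi$ is harmonic off $S$. Since $A$ is a forest, $x$ is determined by its
restriction to $B$. Rescaling coordinates does not affect freeness. It therefore
suffices to find a positive $t$ for which
\[
\{d\varphi:\ \varphi\text{ harmonic off }S\}\subset\Cbb^{E(B)}
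\]
is free. This space is parametrized by
$\varphi|_S\in\Cbb^S/\text{constants}$. It is free exactly when the squares of
its coordinate functions span all quadratic forms on $\Cbb^S/\text{constants}$.

Let $t_e=\epsilon$ on the edges inside branch sets, and $t_e=1$ on all other
edges. Fix real values $\varphi|_S$. The harmonic extension minimizes the energy
$\sum_e(d\varphi)_e^2/t_e$. The extension that is constant on branch sets has
energy independent of $\epsilon$. So as $\epsilon\to0$ the gradient of the
harmonic extension tends to zero inside the branch sets, and the harmonic
extension converges to the one that is constant on branch sets.

In the limit, the coordinate functions include $\pm(\varphi(v)-\varphi(v'))$ for
all pairs $v,v'\in S$. Their squares span the quadratic forms on
$\Cbb^S/\text{constants}$. Spanning is an open condition, so it also holds for
small $\epsilon>0$.
\end{proof}

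We use the following result of Robertson and Seymour \cite[\S5]{RS}. \emph{Let
$S$ be a set of $s$ vertices in a graph containing a model of $K_m$, with
$m\ge2s$. Suppose that there is no separation $(A',B')$ of order less than $s$
with $S\subset V(A')$ and with some branch set disjoint from $V(A')$. Then the
graph contains a model of $K_s$ rooted at $S$.}

\begin{proof}[Proof of Proposition~\ref{prop:trans2}]
We verify the hypothesis of Lemma~\ref{lem:generic}. Since $V_D(t)$ increases
with $D$, we may assume that $1\le|D|\le k$. From a model of $K_{8k}$, discard
the branch sets that contain an endpoint of an edge of $D$. At least $6k$ branch
sets remain.

Consider the separations $(A,B)$ of $\Gamma$ such that $D\subset E(A)$ and some
remaining branch set is disjoint from $V(A)$. Taking $A$ to consist of $D$ and
its endpoints gives one of order at most $2k$. Choose one of least order $s$, and
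let $S$ be its set of shared vertices. Since $\Gamma$ is connected,
$1\le s\le2k$.

At least $4k$ of the remaining branch sets avoid $S$. They are connected and
pairwise adjacent, and one of them avoids $V(A)$. Hence all of them avoid $V(A)$,
and they form a model in $B$ of a complete graph on at least $4k\ge2s$ vertices.
In particular $B$ contains a cycle. By cyclic connectivity, $A$ is a forest.

Suppose that $B$ had a separation $(A',B')$ of order less than $s$, with
$S\subset V(A')$ and with one of these branch sets disjoint from $V(A')$. Then
$(A\cup A',B')$ would contradict the minimality of $s$. By the result of
Robertson and Seymour, $B$ therefore contains a model of $K_s$ rooted at $S$.
Lemma~\ref{lem:rooted} shows that $V_{E(A)}(t)$ is free for general $t$, and
hence so is its subspace $V_D(t)$.
\end{proof}

\end{document}
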